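\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\UConf}{\operatorname{UConf}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}

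\title[Torsion in graph braid groups: a short proof]
{A short proof that every finite order occurs\\
in the homology of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of An's computation of
$H_m(\B_mK_{m+1,m+r-1};R)$ and of the torsion subgroup of
$H_{m-1}(\B_mK_{m+1,m+r-1};\Z)$, for all $m\ge1$, $r\ge0$ and all
coefficient rings $R$. A support argument shows that the top homology is
dual to the degree-$m$ part of a quotient of the exterior algebra on the
edges. Separating the variables, $x_{ab}\mapsto\xi_a y_b$, identifies this
part with the degree-$m$ part of
$\Z[y_1,\dots,y_N]/(y_1^2,\dots,y_N^2,\,y_1+\dots+y_N)$, where $N=m+r-1$.
One induction on $N$ then gives its cyclic summands. Neither the
\'Swi\k{a}tkowski complex nor Wilson's theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}

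Let $\Gamma$ be a finite graph and let $\UConf_m(\Gamma)$ be the space of
$m$-element subsets of $\Gamma$. When $\Gamma$ is connected and has an edge,
this space is a classifying space for the \emph{graph braid group}
$\B_m\Gamma$ \cite{Abrams}. For every $\Gamma$ we write $H_*(\B_m\Gamma)$
for the homology of $\UConf_m(\Gamma)$.

Ko and Park \cite{KP} showed that nontrivial torsion elements of
$H_1(\B_m\Gamma;\Z)$ have order $2$, and the computations of
Maci\k{a}\.zek and Sawicki \cite{MS} in higher degrees produced no other
orders. An, Drummond-Cole and Knudsen asked whether other orders are
possible \cite[Question~1.5]{ADK22}. An \cite{An} recently proved that all
of them are, by an exact calculation for a family of complete bipartite
graphs. The purpose of this note is to simplify the proof of that
calculation.

\subsection{Complete bipartite graphs and torsion}
Put $[N]=\{1,\dots,N\}$. Let $U_j(N)$ be the integer matrix with columns
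indexed by the $j$-subsets $S$ of $[N]$ and rows by the $(j+1)$-subsets $T$,
whose entry is $1$ if $S\subset T$ and $0$ otherwise. There are no subsets
of size $-1$, and $\binom N{-1}=0$. For an abelian group $G$ put
$G[j]=\{g\in G: jg=0\}$.

\begin{theoremA}[An {\cite[Theorems~A and~3.10]{An}}]
For $m\ge1$ and $r\ge0$ set $N=m+r-1$, $K=K_{m+1,N}$, $s=\min\{m,r\}$, and
\[
\beta=\binom N{r-1}-\binom N{s-1},\qquad
\mu_j=\binom N{s-j}-\binom N{s-j-1}.
\]
Then, naturally in the abelian group $G$,
\begin{equation}\label{eq:top}
H_m(\B_mK;G)\;\cong\;\ker\bigl(U_{r-1}(N)\otimes G\bigr)
\;\cong\;G^{\beta}\oplus\bigoplus_{j=2}^sG[j]^{\mu_j}.
\end{equation}
In particular these are isomorphisms of $R$-modules when $G$ is a
commutative ring $R$. Furthermore,
\begin{equation}\label{eq:tors}
\Tors H_{m-1}(\B_mK;\Z)\;\cong\;\bigoplus_{j=2}^s(\Z/j)^{\mu_j}.
\end{equation}
\end{theoremA}

\begin{corollary}[{\cite[Corollary~1.1]{An}}]\label{cor:order}
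Let $q$ be the largest prime power dividing an integer $k\ge2$. Then $\Z/k$
is a direct summand of $H_{m-1}(\B_mK_{m+1,m+r-1};\Z)$ exactly when
$\min\{m,r\}\ge q$.
\end{corollary}

We prove both statements in full. The further results of \cite{An}, on
theta classes, minors and arbitrary part sizes, are not reproved here.

\subsection{The method and earlier work}
The only previous proof we know is that of \cite[Section~3]{An}. It starts
from the theorem that the reduced \'Swi\k{a}tkowski complex computes
configuration-space homology \cite{Sw,ADK}, and shows that its top cycles
are functions on matchings. It solves the equations for these functions by
exchanging edges and tracking signs. It then quotes Wilson's diagonal form
\cite{Wilson}, and recovers the torsion by comparing universal coefficient
sequences at all prime powers. Our proof has three steps.
\begin{enumerate}[leftmargin=*]
\item In the top degree no comparison theorem is needed. A top cycle of the
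symmetric product of $\Gamma$ that avoids the diagonal can only use cubes
spanned by disjoint edges. This makes top homology dual to a graded piece
of an algebra $\cA(\Gamma)$ with a very small presentation.
\item For $K_{m+1,N}$, the substitution $x_{ab}\mapsto\xi_a y_b$ turns this
piece into a piece of a commutative ring. The signs are absorbed by a
determinant and never have to be computed.
\item In suitable bases, the relations of that ring are diagonal.
\end{enumerate}
All of this is natural in the coefficients, so the torsion can be read off
from the single map $\Q\to\Q/\Z$. Only textbook facts about cellular
homology and triangulations are quoted.

The choice of graphs and the link with inclusion matrices are due to An, and
Proposition~\ref{prop:top} is equivalent to \cite[Proposition~3.2]{An},
although our proof is different. The cubes in step (1) are those of Abrams
\cite{Abrams}; for two ordered particles, Barnett and Farber \cite{BF}
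describe top homology in a similar way, inside $H_2(\Gamma\times\Gamma)$.
The substitution in step (2) is an instance of the classical map
$\Lambda^m(V\otimes W)\to\Lambda^mV\otimes\operatorname{Sym}^mW$. The bases
in step (3) are Bier's \cite{Bier}, indexed by Frankl's sets of full rank
\cite{Frankl}; see also \cite{HR}. Our proof that they are bases is a
condensed variant of the induction in \cite[Theorem~1]{GKMM}. What is new
is the route through steps (1) and (2).

\medskip\noindent\textbf{Organization.}\enspace
Section~\ref{sec:prelim} describes the cells of the symmetric product.
Section~\ref{sec:proof} carries out the three steps and deduces Theorem~A.
Section~\ref{sec:questions} states a question.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and their edges are closed and oriented. A
\emph{matching} is a set of pairwise disjoint edges.

The space $\UConf_m(\Gamma)$ is an open subset of the symmetric product
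$X=\Gamma^m/\Sigma_m$. Cut the cubes of $\Gamma^m$ along the hyperplanes on
which two coordinates lying in the same edge are equal. The resulting cells
are products of simplices. They are permuted by $\Sigma_m$, and a
permutation that preserves a cell fixes it pointwise. So $X$ is a finite CW
complex of dimension at most $m$. It is also triangulable, because the
quotient of a simplicial complex by a finite group of automorphisms is
simplicial after two barycentric subdivisions
\cite[Chapter~III, \S1]{Bredon}.

An open $m$-cell of $X$ consists of the sets of $m$ distinct points, none of
them a vertex, with a prescribed number of points on each edge. It is thus
given by a multiset of edges $e_1,\dots,e_m$, and its closure is the image
of $e_1\times\dots\times e_m$. This has the following consequence.

\begin{observation}\label{obs:cells}
A closed $m$-cell of $X$ lies in $\UConf_m(\Gamma)$ if and only if
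$e_1,\dots,e_m$ are pairwise disjoint. In that case it is an embedded cube
$e_1\times\dots\times e_m$.
\end{observation}

\section{The matching algebra and exact torsion}\label{sec:proof}

This section contains the whole proof. A subscript on a graded ring denotes
a homogeneous component.

\subsection{Top cycles as linear forms}
Let $\cE(\Gamma)$ be the exterior algebra over $\Z$ on generators $x_e$ of
degree one, one for each edge, modulo the relations $x_ex_{e'}=0$ whenever
$e$ meets $e'$. The \emph{matching algebra} of $\Gamma$ is
\[
\cA(\Gamma)=\cE(\Gamma)/(\theta_v: v\text{ a vertex}),\qquad
\theta_v=\sum_{e\text{ ends at }v}x_e-\sum_{e\text{ starts at }v}x_e .
\]

\begin{proposition}\label{prop:top}
For $m\ge1$ there is an isomorphism
$H_m(\B_m\Gamma;G)\cong\Hom(\cA_m(\Gamma),G)$, natural in $G$.
\end{proposition}

\begin{proof}
All homology has coefficients in $G$. Since $\dim X\le m$, the group
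$H_m(X)$ is the group of cellular $m$-cycles. We claim that
$H_m(\UConf_m(\Gamma))\to H_m(X)$ is injective, and that its image consists
of the cycles supported on matchings. These cycles lie in the image by
Observation~\ref{obs:cells}.

By compactness, any $z\in H_m(\UConf_m(\Gamma))$ comes from a subcomplex
$L\subset\UConf_m(\Gamma)$ of a sufficiently fine triangulation of $X$. As
$H_{m+1}(X,L)=0$, the map $H_m(L)\to H_m(X)$ is injective. Hence $z=0$ if
its image is zero. The coefficient of an open $m$-cell $\sigma$ in the image
of $z$ can be read in $H_m(X,X\setminus\{p\})\cong G$, for any $p\in\sigma$.
If it is nonzero, then every such $p$ lies in $L$. So
$\overline\sigma\subset L$, and $\sigma$ is a matching by
Observation~\ref{obs:cells}. This proves the claim.

Interchanging two factors reverses the orientation of a cube. A chain
supported on matchings is therefore the same as a homomorphism
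$f\colon\cE_m(\Gamma)\to G$, where $f(x_{e_1}\cdots x_{e_m})$ is the
coefficient of $e_1\times\dots\times e_m$. If $v,e_2,\dots,e_m$ are pairwise
disjoint, the coefficient of the face $v\times e_2\times\dots\times e_m$ in
the boundary is $f(\theta_vx_{e_2}\cdots x_{e_m})$. If they are not, then
$\theta_vx_{e_2}\cdots x_{e_m}$ is already zero in $\cE(\Gamma)$. So $f$ is
a cycle exactly when it factors through $\cA_m(\Gamma)$.
\end{proof}

\subsection{The complete bipartite case}
Let $K=K_{m+1,N}$ have parts $\{0,1,\dots,m\}$ and $[N]$, with all edges
oriented towards the second part. Then $\cA(K)$ is the exterior algebra on
generators $x_{ab}$, for $0\le a\le m$ and $b\in[N]$, modulo
\begin{equation}\label{eq:rel}
x_{ab}x_{ab'}=0,\qquad x_{ab}x_{a'b}=0,\qquad
\sum_ax_{ab}=0,\qquad \sum_bx_{ab}=0 .
\end{equation}
Define commutative graded rings $P$ and $Q$ by
\[
P=\Z[y_1,\dots,y_N]/(y_1^2,\dots,y_N^2),\qquad
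\ell=y_1+\dots+y_N,\qquad Q=P/\ell P .
\]

\begin{proposition}[Separation of variables]\label{prop:sep}
$\cA_m(K)\cong Q_m$.
\end{proposition}

\begin{proof}
Put $\langle b_1,\dots,b_m\rangle=x_{1b_1}\cdots x_{mb_m}$. These elements
span $\cA_m(K)$, since $x_{0b}=-\sum_{a\ge1}x_{ab}$ and the first indices in
a nonzero monomial are distinct. For $i<j$, multiply the relation
\[
0=x_{0b_i}x_{0b_j}=\sum_{a,a'\ge1}x_{ab_i}x_{a'b_j}
\]
by $\prod_{k\ne i,j}x_{kb_k}$. Only the terms with $\{a,a'\}=\{i,j\}$
survive, and we get
\[
\bigl(x_{ib_i}x_{jb_j}-x_{ib_j}x_{jb_i}\bigr)\prod_{k\ne i,j}x_{kb_k}=0 .
\]
Thus $\langle b_1,\dots,b_m\rangle$ is symmetric in its entries. By
\eqref{eq:rel} it vanishes when two entries agree, and
$\sum_b\langle b,b_2,\dots,b_m\rangle=0$. These are the defining relations
of $Q_m$, so there is a surjection
\[
\psi\colon Q_m\longrightarrow\cA_m(K),\qquad
y_{b_1}\cdots y_{b_m}\longmapsto\langle b_1,\dots,b_m\rangle .
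\]

Let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_m$, and put
$\xi_0=-(\xi_1+\dots+\xi_m)$. The elements $\xi_ay_b$ of $\Lambda\otimes Q$
anticommute, square to zero, and satisfy \eqref{eq:rel}. Hence
$x_{ab}\mapsto\xi_ay_b$ defines a ring homomorphism. It maps $\cA_m(K)$ to
$\Lambda_m\otimes Q_m=\xi_1\cdots\xi_m\,Q_m\cong Q_m$, and there it is a
left inverse of $\psi$.
\end{proof}

\subsection{Bases for the inclusion matrix}
The monomials $y_T=\prod_{b\in T}y_b$ with $|T|=k$ form a basis of $P_k$. In
these bases, multiplication by $\ell$ from $P_{k-1}$ to $P_k$ has matrix
$U_{k-1}(N)$. For $F\subseteq[N]$ put
\[
u_k(F)=\sum_{F\subseteq T\subseteq[N],\ |T|=k}y_T .
\]
A $k$-set $T\supseteq F$ has $k-|F|$ elements outside $F$, so
\begin{equation}\label{eq:diag}
\ell\,u_{k-1}(F)=(k-|F|)\,u_k(F).
\end{equation}
Call $F$ a \emph{ballot set} if $|F\cap[t]|\le t/2$ for all $t\ge1$. Let
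$\cF(N,d)$ be the family of ballot subsets of $[N]$ with at most $d$
elements.

\begin{lemma}[Bier's basis]\label{lem:basis}
Let $0\le k\le N$ and $d=\min\{k,N-k\}$. The elements $u_k(F)$, for
$F\in\cF(N,d)$, form a $\Z$-basis of $P_k$.
\end{lemma}

\begin{proof}
If $k=0$ or $k=N$, then $u_k(\varnothing)$ generates $P_k\cong\Z$. Let
$0<k<N$ and use induction on $N$. A prime marks an object formed in $N-1$
variables, so that $P_k=P'_k\oplus y_NP'_{k-1}$. Sort the ballot sets
according to whether they contain $N$. Since $d\le N/2$, our elements are
\begin{align}
u_k(F)&=u'_k(F)+y_Nu'_{k-1}(F), &&F\in\cF(N-1,d),\label{eq:one}\\
u_k(F\cup\{N\})&=y_Nu'_{k-1}(F), &&F\in\cF(N-1,d-1).\label{eq:two}
\end{align}

Suppose $2k\le N$, so $d=k$. By induction the elements \eqref{eq:two} are a
basis of $y_NP'_{k-1}$, and the elements \eqref{eq:one} project to a basis
of $P'_k$. (For $2k=N$, use that $\cF(N-1,d)=\cF(N-1,d-1)$, because a ballot
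subset of $[N-1]$ has fewer than $N/2$ elements.)

Suppose $2k>N$, so $d=N-k$. Replace each element \eqref{eq:two} by
$u'_k(F)$, its difference from the element \eqref{eq:one} with the same $F$.
By induction these differences are a basis of $P'_k$, and the elements
\eqref{eq:one} project to a basis of $y_NP'_{k-1}$. In both cases we have a
basis of the direct sum.
\end{proof}

\begin{corollary}\label{cor:diag}
Let $s\ge1$ and $2s\le N+1$. In suitable $\Z$-bases, $U_{s-1}(N)$ is a
rectangular diagonal matrix whose nonzero entries are $j=1,\dots,s$, with
multiplicities $\binom N{s-j}-\binom N{s-j-1}$.
\end{corollary}

\begin{proof}
Comparing ranks in Lemma~\ref{lem:basis} gives $|\cF(N,d)|=\binom Nd$ for
$d\le N/2$. So there are $\binom Ni-\binom N{i-1}$ ballot sets of each size
$i\le N/2$. The basis of $P_{s-1}$ is indexed by $\cF(N,s-1)$, and that of
$P_s$ by a family containing $\cF(N,s-1)$. Now apply \eqref{eq:diag} with
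$k=s$ and $j=s-|F|$.
\end{proof}

\subsection{Torsion one degree below the top}

\begin{proof}[Proof of Theorem~A]
Since $Q_m=\coker U_{m-1}(N)$, Propositions~\ref{prop:top}
and~\ref{prop:sep} give
\[
H_m(\B_mK;G)\cong\Hom(Q_m,G)=\ker\bigl(U_{m-1}(N)^{\mathsf T}\otimes G\bigr).
\]
As $N=m+r-1$, passing to complementary subsets turns
$U_{m-1}(N)^{\mathsf T}$ into $U_{r-1}(N)$. This is the first isomorphism in
\eqref{eq:top}.

For $r=0$ this matrix has no columns, and every term of \eqref{eq:top} is
zero. For $r\ge1$ it is $U_{s-1}(N)$ or its transpose, up to reindexing, and
$2s\le N+1$. By Corollary~\ref{cor:diag} it has a diagonal form with entries
$j=1,\dots,s$ of multiplicities $\mu_j$. The remaining
$\binom N{r-1}-\binom N{s-1}=\beta$ columns are zero. This gives the second
isomorphism, and both are natural in $G$.

Finally, $\Tors H_{m-1}(\B_mK;\Z)$ is the kernel of the map to
$H_{m-1}(\B_mK;\Q)$. By the long exact sequence of
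$0\to\Z\to\Q\to\Q/\Z\to0$, it is the cokernel of
$H_m(\B_mK;\Q)\to H_m(\B_mK;\Q/\Z)$. By \eqref{eq:top} this is the map
\[
\Q^\beta\longrightarrow(\Q/\Z)^\beta\oplus\bigoplus_{j=2}^s(\Z/j)^{\mu_j}
\]
onto the first summand, and \eqref{eq:tors} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The homology is finitely generated, since $\UConf_m(K)$ is the complement of
a subcomplex in a finite triangulation of $X$. So its torsion subgroup is a
direct summand. Each $\mu_j$ in \eqref{eq:tors} is positive, because
$s-j<N/2$. If $q\le s$, take one summand $\Z/j$ for each maximal prime power
$j$ dividing $k$; their sum is $\Z/k$. If $q>s$, no $j\le s$ is divisible by
$q$, and there is no element of order $q$.
\end{proof}

\begin{remark}[Explicit generators]
Let $m\ge r\ge2$. For $F\in\cF(N,r-2)$, let $c_F$ be the sum of the cubes of
all $m$-matchings that miss $F$. List the edges of each matching by
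increasing first index, and give its cube the sign $(-1)^\alpha$, where
$\alpha$ is the uncovered vertex of the first part. We have
$\xi_0\cdots\widehat{\xi_\alpha}\cdots\xi_m=(-1)^\alpha\xi_1\cdots\xi_m$, so
under the identifications above $c_F$ corresponds to $u_{r-1}(F)$. Hence the
integral cycles $\partial c_F/(r-|F|)$ generate the cyclic summands in
\eqref{eq:tors}, one for each $F$. For $F=\varnothing$ this is, up to sign,
the cubical form of the order-$r$ class in \cite[Theorem~B(1)]{An}.
\end{remark}

\section{Further questions}\label{sec:questions}

Proposition~\ref{prop:top} and the last paragraph of the proof of Theorem~A
show that $\Tors H_{m-1}(\B_m\Gamma;\Z)\cong\Tors\cA_m(\Gamma)$ for every
simple graph. The size of the first part of $K$ entered only in
Proposition~\ref{prop:sep}. The following is therefore an algebraic form of
a problem raised in \cite[Section~8]{An}.

\begin{question}
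For $a,b\ge m+2$, are there explicit bases that diagonalize the relations
\eqref{eq:rel} of $\cA_m(K_{a,b})$, as those of Lemma~\ref{lem:basis} do for
$Q_m$?
\end{question}

\end{document}
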